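\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}

\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\bA{{\bf A}}
\def\Gm{{\bf G}_m}
\def\bD{{\bf D}}
\def\bK{\bar K}
\def\cO{{\cal O}}
\def\cP{{\cal P}}
\def\cX{{\cal X}}
\def\cI{{\cal I}}
\def\cW{{\cal W}}
\def\hT{\hat T}
\def\ra{\rightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}
\newcommand{\tube}[1]{\mathopen]#1\mathclose[}

\title{Frobenius weights on the pro-algebraic\\ fundamental group of a log scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every Frobenius eigenvalue on the coordinate ring of the
$p$-adic pro-algebraic fundamental group of a log variety over a finite
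field is a Weil number. This extends the mixedness theorem of Kim and
Hain to completions relative to arbitrary $F$-isocrystals, and to log
varieties that need not be semi-stable, log smooth or proper.
\end{abstract}

\section{Introduction}

We fix a finite field $k$ of characteristic $p$ with $q$ elements.
Its ring of Witt vectors is $W$, and $\bK$ is an algebraic closure of
$K=W[1/p]$. Frobenius always means the $q$-th power Frobenius, so its
action on cohomology is linear. We let $S_0$ be $\Spec k$ with the log
structure given by a sharp fs monoid $Q$, whose nonzero elements are sent
to $0$. A {\em log variety} is a separated fs log scheme of finite type,
with Zariski log structure, equipped with a morphism of Cartier type to
$S_0$. It is not assumed to be log smooth or proper.

A {\em Weil number} of weight $w\in\Z$ is an element of $\bK$, integral
over $\Z[1/p]$, all of whose complex conjugates have absolute value
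$q^{w/2}$. The Weil numbers form a group $\cW$. A vector space with an
operator $\Phi$ is {\em mixed} if it is a union of finite-dimensional
stable subspaces on which the eigenvalues lie in $\cW$. It then has a
unique weight filtration.

In \cite{KH}, Kim and Hain construct the coordinate ring $Cr(Y,y)$ of the
unipotent crystalline fundamental group of a proper log smooth $Y$.
Their main theorem says that $Cr(Y,y)$ is mixed when $Q=\N$ and $Y$ is
strictly semi-stable, and that its weight spectral sequence degenerates
at $E_2$. They propose as a further problem the study of completions
relative to an $F$-isocrystal, in analogy with the Hodge theory of
\cite{Ha}.

Later work has gone in two directions. With constant coefficients,
Lazda \cite{La} proved mixedness for the rational homotopy of arbitrary
varieties without log structure, and Nakkajima \cite{Na} extended the
filtered algebra of \cite{KH} to more general bases. Yamada \cite{Ya}
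studied mixed unipotent $F$-isocrystals on strictly semi-stable log
schemes. Beyond the unipotent case, Olsson \cite{Ol} treated smooth
proper varieties. Pridham \cite{Pr1}, \cite{Pr2} developed the
$\ell$-adic theory, and the $\ell$-adic analogue of our first theorem for
normal varieties is \cite[Proposition 9.1]{Pe}.

These non-unipotent results rest on the purity of irreducible coefficient
objects, which controls the reductive quotient of the fundamental group.
On a log variety an irreducible $F$-isocrystal need not be pure. Its
restrictions to the strata can have many constituents, each pure only
after its own constant twist, and one has to relate these twists to each
other. We do this here for all log varieties.

Let $Y$ be a connected log variety and $y:S_0\ra Y$ a section. Write
$\Pi=\Pi(Y,y)$ for the Tannaka group of all log overconvergent
isocrystals on $Y$ with nilpotent residues (Sections 4 and 5). Frobenius
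induces an automorphism $\Phi$ of its coordinate ring $\cO(\Pi)$. Let
$\Pi^F$ be the quotient that classifies iterated extensions of
subquotients of $F$-isocrystals. For a single $F$-isocrystal $E$, the
{\em relative completion} $\Pi^E$ classifies iterated extensions of
objects of the Tannakian category generated by $E$. It is a quotient of
$\Pi^F$, and for trivial $E$ it is the unipotent fundamental group.

\begin{thm}
Every eigenvalue of $\Phi$ on $\cO(\Pi)\otimes\bK$ is a Weil number.
The union of the finite-dimensional $\Phi$-stable subspaces of $\cO(\Pi)$
is $\cO(\Pi^F)$. In particular, the Hopf algebra $\cO(\Pi^E)$ is mixed
for every $F$-isocrystal $E$.
\end{thm}

Thus $\Pi^F$ is exactly the largest mixed quotient of $\Pi$. No purity
or semisimplicity is required of $E$.

The theorem comes from a structure theorem for $F$-isocrystals. Given
$c\in\bK^\times/\cW$, we say that an $F$-isocrystal has {\em type $c$} if
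the eigenvalues of $\Phi$ on its fibers at all closed points lie in $c$.

\begin{thm}
Let $E$ be an $F$-isocrystal with coefficients in $\bK$ on a log
variety $Y$. There is a unique decomposition
$$E=\bigoplus_{c\in \bK^\times/\cW}E_c$$
with $E_c$ of type $c$. Each log rigid cohomology group $H^i(Y,E_c)$ is
finite-dimensional, and its Frobenius eigenvalues lie in $c$.
\end{thm}

\begin{cor}
If $Y$ is connected and the fiber of $E$ at one closed point is mixed,
then its fibers at all closed points and all its cohomology groups are
mixed.
\end{cor}

The higher homotopy is mixed as well. To a Frobenius-stable quotient $R$
of $\Pi^F$ we attach in Section 7 an augmented commutative differential
graded algebra (CDGA) $A_{Y,R}$. It is the Thom--Whitney algebra of
differential forms with coefficients in $\cO(R)$.

\begin{thm}
The cohomology of the bar complex $B(A_{Y,R})$ is mixed in every degree.
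Moreover, $A_{Y,R}\otimes\bK$ is quasi-isomorphic to an augmented CDGA
graded by weight, and the weight spectral sequence of the bar complex of
this algebra degenerates at $E_2$.
\end{thm}

For proper strictly semi-stable $Y$, log rigid and log crystalline
cohomology with constant coefficients agree (\cite{GK2}, \cite{EY}). The
proof of Theorem 3 then applies to the algebra $A_Y$ of \cite{KH} itself,
and by uniqueness it gives the weight filtration of Kim and Hain on
$Cr(Y,y)$. There are two differences. Our filtration on the complex is
defined by Frobenius rather than by the number of log poles. Also, the
definition of purity in \cite{KH} includes integrality at $p$, which is
false for relative completions (Section 7). We do not consider the
monodromy operator or infinite ground fields.

To prove Theorem 2, we decompose each fiber of $E$ according to the
classes of the Frobenius eigenvalues modulo $\cW$. The resulting
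projectors commute with residues, because residues shift eigenvalues by
powers of $q$. Being defined point by point, they also satisfy every
descent condition. This lets us simplify the scheme and the log
structure separately, until we reach smooth varieties.

\section{Review of weights on smooth varieties}

In this section all log structures are trivial, and $F$-isocrystals are
overconvergent with coefficients in $\bK$.

Let $x$ be a closed point of degree $d$, and $K_x/K$ the corresponding
unramified extension. The fiber $E_x$ is a $K_x\otimes_K\bK$-module. We
regard it as a $\bK$-vector space with a linear automorphism $\Phi$,
whose eigenvalues are the $d$-th roots of the usual Frobenius eigenvalues
at $x$. For $c\in\bK^\times/\cW$, let $e_{c,x}$ be the spectral projector
onto the sum of the generalized eigenspaces with eigenvalue in $c$.
Since $\cW$ contains the roots of unity, these projectors are compatible
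with extension of the residue field. We also say that a vector space with
an operator has type $c$ if it is finite-dimensional and its eigenvalues
lie in $c$.

We use finiteness, excision and Poincar\'e duality for rigid cohomology
\cite{Ke1}, the trace formula \cite{EL}, and the following two results.

\medskip
(I) (\cite{Ab}, \cite{AE}, \cite[Theorem 1.3 and Lemma 2.4]{Ke3}.) An
irreducible $F$-isocrystal on a smooth connected variety has a constant
twist with determinant of finite order. The eigenvalues on the fibers of
this twist are Weil numbers of weight $0$. For $\ell\neq p$, there is a
lisse $\ell$-adic sheaf with the same characteristic polynomials as the
twist.

\medskip
(II) (\cite{Ke1}; \cite[proof of Theorem 5.3.2]{Ke2}.) A smooth variety
of pure dimension $n$ has a dense open subset that is finite \'etale over
$\bA^n$. Let $E$ be an $F$-isocrystal on $\bA^n$ and
$f:\bA^n\ra\bA^{n-1}$ the projection. Over a dense open
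$V\subset\bA^{n-1}$, the cohomology groups of the fibers of $f$ form
$F$-isocrystals $R^jf_*E$, and there is a Frobenius-equivariant Leray
spectral sequence converging to $H^*(f^{-1}V,E)$.

\medskip
The next statement is a routine consequence of these results. We give the
proof because the estimates of \cite{Ke2} concern one complex embedding
at a time.

\begin{prop}
Theorem 2 holds for smooth varieties with trivial log structure.
\end{prop}

{\em Proof.} We first show that $H^i_c(X,E)$ has the same type as $E$ for
any variety $X$, by induction on $n=\dim X$. After a twist we may assume
that $E$ has type $1$. The case $n=0$ is clear. By excision and induction,
the assertions for $X$ and for a dense open subset are equivalent.

If $n=1$, we may take $X$ smooth, affine and connected, and $E$
irreducible. The twist in (I) is by a Weil number, so we may assume that
$\det E$ has finite order. Then $L(E,t)$ is the $L$-function of a pure
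$\ell$-adic sheaf. By \cite[3.3.1]{De}, its reciprocal zeros and poles are
algebraic numbers that are pure of integral weight. They are integral
over $\Z[1/p]$ because the coefficients of $L(E,t)^{\pm1}$ are. Now
$H^0_c=0$. The group $H^2_c$ has type $1$, since up to a Tate twist it is
dual to $H^0(X,E^\vee)\subset E_x^\vee$. The trace formula shows that
$H^1_c$ has type $1$.

If $n>1$, the first part of (II) reduces us to $X=\bA^n$. The $R^jf_*E$
have type $1$ by the case of curves and duality. The Leray spectral
sequence and induction give the assertion for $H^*(f^{-1}V,E)$. Applying
this to $E^\vee$ and using duality completes the induction. For smooth
$X$, duality now gives the assertion for $H^i(X,E)$.

Finally let $X$ be smooth and connected. By (I), every irreducible
$F$-isocrystal has a type. If $E'$ and $E''$ have different types, then
$\Phi-1$ is bijective on $H^i(X,E'\otimes E''^{\vee})$. Taking $i=1$ shows
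that an extension of $E''$ by $E'$ splits as an extension of isocrystals.
Taking $i=0$ shows that the splitting can be made to commute with
Frobenius. The decomposition follows by induction on the length, and it
is unique because its fibers are prescribed.

\section{Algebraic prerequisites: Weight gradings and the bar complex}

Let $A$ be an augmented CDGA with augmentation ideal $I$. Its bar complex
is $B(A)=\bigoplus_{s\geq0}I[1]^{\otimes s}$, with the differential
described in \cite[Section 3]{KH}. The filtration by $s$ shows that $B$
preserves quasi-isomorphisms. Hence maps that are homotopic through
augmented maps have the same effect on $H(B(A))$.

Obtaining a grading from Frobenius is an idea of Deligne
\cite[5.3]{De}; see also \cite{Pr2}. We use the following explicit form.

\begin{prop}
Let $A$ be an augmented CDGA over $\bK$ with an endomorphism $\Phi$, and
suppose that $H(A)$ is mixed. There is an augmented CDGA $M$, graded by
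the group $\cW$, and a quasi-isomorphism $\epsilon:M\ra A$ with the
following property. The induced grading on $H(B(A))$ is a decomposition
into generalized eigenspaces of $\Phi$, the part of degree $\alpha$ having
eigenvalue $\alpha$.
\end{prop}

{\em Proof.} Let $\Omega=\bK[s,ds]$, and let $u$ be a variable of degree
$0$ with $du=0$. For $\alpha\in\cW$, let $M_\alpha$ be the kernel of the
surjective map of complexes
$$I[u]\otimes\Omega\ra I[u],\qquad
a(u,s)\mapsto \alpha\, a(u+1,1)-\Phi a(u,0).$$
We have $M_\alpha M_\beta\subset M_{\alpha\beta}$, so
$M=\bK\oplus\bigoplus_\alpha M_\alpha$ is a CDGA. Put $\epsilon(a)=a(0,0)$.

Write $H(I)=\bigoplus H_\beta$ as a sum of generalized eigenspaces. On
cohomology the displayed map is
$\delta f=\alpha f(u+1)-\Phi f(u)$. On $H_\beta[u]$ it is the sum of
$\alpha-\beta$ and a locally nilpotent operator, so it is bijective if
$\beta\neq\alpha$. On $H_\alpha[u]$, the substitution
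$f=(\Phi/\alpha)^ug$ gives
$$\delta f=\alpha\,(\Phi/\alpha)^{u+1}\bigl(g(u+1)-g(u)\bigr).$$
Here $\delta$ is surjective, and its kernel consists of the $f$ with $g$
constant. So $\epsilon$ identifies $H(M_\alpha)$ with $H_\alpha$, and it is
a quasi-isomorphism.

Define an automorphism $\Psi$ of $M$ by $\Psi a=\alpha\,a(u+1,s)$ on
$M_\alpha$. On the part of $B(M)$ of degree $\alpha$, the operator
$\Psi-\alpha$ is locally nilpotent. The map $M\ra A\otimes\Omega$ given on
$M_\alpha$ by $a\mapsto\alpha\,a(1,s)$ is a homotopy from $\epsilon\Psi$ to
$\Phi\epsilon$ through augmented maps. Thus $\Psi$ and $\Phi$ agree on
$H(B(M))=H(B(A))$, which proves the proposition.

\section{Review of log rigid cohomology}

Let $S$ be $\Spec W$ with the log structure given by $Q$ in the same way
as for $S_0$. Its Frobenius is the identity on $W$ and multiplication by
$q$ on $Q$. We use the log rigid cohomology of Gro\ss e-Kl\"onne
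\cite{GK2} relative to $S$, with the coefficients of \cite{Ya}. Analytic
spaces are dagger spaces \cite{GK1}, and $\bD$ is the open unit disc.

A {\em frame} for $Y$ is a strict closed immersion into the special fiber
of a log smooth $S$-scheme $\cP$. Its tube $\tube{Y}$ is an open subspace
of the generic fiber of the weak completion of $\cP$. A locally free log
overconvergent isocrystal $E$ gives a vector bundle with integrable log
connection on every tube, compatibly with maps of frames. The
hypercohomology of its De Rham complex $DR(E)$ is $H^*(Y,E)$. In general,
cohomology is computed from a covering by open sets that have frames. The
group $H^0(Y,E)$ is $\Hom(\cO,E)$. For trivial log structures this is
Berthelot's theory.

We mostly use frames of a special kind. For fs log schemes, Cartier type
is equivalent to saturated \cite{Tsj}. Let $Q\ra P_0$ be a local
saturated homomorphism of sharp fs monoids. Put $Q^+=Q-\{0\}$ and
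$$P=P_0\oplus\Z^N,\qquad \Lambda=P^{gp}/Q^{gp},\qquad
\cP=\Spec W[P]/(Q^+).$$
We recall some facts from \cite[I.4]{Og}. The map $Q\ra P$ is injective,
$\Lambda$ is torsion-free, and the set $P-(Q^++P)$ maps injectively to
$\Lambda$. This set is the union of the faces $\tau$ of $P$ with
$\tau\cap Q=0$, and {\em face} will always mean such a face. Applying the
same facts to $P/\tau$ shows that $\tau^{gp}$ is a direct summand of
$\Lambda$. The scheme $\cP$ is the union of the toric varieties
$\cP_\tau=\Spec W[\tau]$, and its sheaf of log differentials over $S$ is
$\Lambda\otimes\cO$. Multiplication by $q$ on $P$ defines a lift $\phi$ of
Frobenius.

We call a frame of this form {\em toric}. Every point $x$ of a log
variety has a neighborhood with a toric frame. Indeed, take for $P_0$ the
characteristic monoid at $x$. The chart $Q$ extends to a chart $P_0$
because $P_0^{gp}/Q^{gp}$ is free. After shrinking, the coordinate ring is
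generated by units, and these give the factor $\Z^N$.

Let $\hT=\Hom(\Lambda,1+\bD)$. This group acts on $\tube{Y}$, and the log
tube of the diagonal is $\tube{Y}\times\hT$. So in a toric frame, a locally
free log overconvergent isocrystal is a $\hT$-equivariant vector bundle on
$\tube{Y}$. Its connection is the derivative of the action, and morphisms
are horizontal maps. A point $\xi$ in the open torus of $\cP_\tau$ has
stabilizer $\Hom(\Lambda/\tau^{gp},1+\bD)$. The {\em residues} at $\xi$ are
the operators by which the Lie algebra of the stabilizer acts on the
fiber.

From now on, {\em isocrystal} means a locally free log overconvergent
isocrystal with nilpotent residues at all points of the tubes. These form
a category $\cI(Y)$. An {\em $F$-isocrystal} is an isocrystal with an
isomorphism $F^*E\simeq E$.

A closed point $x\in Y$ has a Teichm\"uller lift in $\tube{Y}$, at which a
monomial $m$ takes the value $[m(x)]$. This point is stable under $\phi$.
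We write $E_x$ for the fiber there, and define $e_{c,x}$ and types as in
Section 2. A residue $N$ on the fiber $E_x$ of an $F$-isocrystal satisfies
\begin{equation}\label{res}
N\Phi=q\Phi N .
\end{equation}
Locally, a morphism of log varieties extends to a monomial map of toric
frames, once the source frame is multiplied by a torus to record the units
by which the charts differ. Monomial maps are equivariant, commute with
$\phi$, and preserve Teichm\"uller points. So nilpotence of residues and
the projectors $e_{c,x}$ are independent of the frame and compatible with
pull-back.

\begin{lem}\label{descent}
Let $Y_\bullet\ra Y$ be the nerve of a finite open or closed covering, or
let $Y$ have a toric frame and $Y_\bullet$ be a proper hypercovering.
Give each $Y_m$ the inverse image log structure. There is a functorial
spectral sequence
$$E_1^{m,j}=H^j(Y_m,E)\Rightarrow H^{m+j}(Y,E).$$
\end{lem}

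{\em Proof.} Open and closed coverings give admissible coverings of
tubes. For proper hypercoverings we use Tsuzuki's theorem that they are
universally De Rham descendable \cite{Tsz}. It says that, for a coherent
sheaf $M$ on $\tube{Y}$, the rigid cohomology of $Y_\bullet$ relative to
$\tube{Y}$ with coefficients in the pull-back of $M$ is $M$ itself. Since
$Y_m\ra Y$ is strict, we can compute with frames that are strict and
smooth over $\cP$. Filter their log De Rham complexes by the degree of the
forms coming from $\cP$. The graded pieces are the ordinary relative De
Rham complexes for $M=E\otimes\bigwedge^j\Lambda$, and the theorem applies
to each of them.
\bigskip

The next lemma is Dwork's trick with parameters. For more general
statements of this kind see \cite[Section 1.1]{CT}.

\begin{lem}\label{dwork}
Let $X$ be a tube in a smooth affine frame with a Frobenius lift $\phi$.
Consider the tube $X\times\bD$ in the product of this frame with $\bA^1$,
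where $\bA^1$ has the log structure of its coordinate $z$. Let $E$ be the
realization of an $F$-isocrystal on $X\times\bD$, and let $\rho<1$ belong
to $|\bK^\times|$. Then the following maps induce isomorphisms on
hypercohomology:

(a) the map $DR(E)\ra DR(E)/z\,DR(E)$ on $X\times\bD$;

(b) the restriction of $DR(E)$ from $X\times\{|z|\leq\rho\}$ to
$X\times\{|z|=\rho\}$.
\end{lem}

{\em Proof.} The closed tubes of radius $\eta$, for $|p|<\eta<1$, are
affinoid and stable under $\phi$. So we may assume that $X$ is affinoid.
Let $E_0$ be the restriction of $E$ to $z=0$, let $N$ be its residue, and
put $\partial=\nabla_{z\partial_z}$.

For some small $r$ and some affinoid strict neighborhood $X'$ of $X$, we
can identify $E$ with the pull-back $pr^*E_0$ as a bundle on
$X'\times\{|z|\leq r\}$. Write
$\partial=z\partial_z+N+\sum_{j\geq1}B_jz^j$. There is a unique formal
isomorphism $u=\sum u_nz^n$, with $u_0=1$, that carries $z\partial_z+N$ to
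$\partial$. It is given by
$$(n+\ad N)u_n=-\sum_{j=1}^nB_ju_{n-j}.$$
Since $N$ is nilpotent, there are constants $C,h$ with
$\|(n+\ad N)^{-1}\|\leq C|n|^{-h}$. Therefore
$\|u_n\|\leq C_1^n|n!|^{-h}$ on $X'$ for some $C_1$, and $u$ is an
isomorphism on a disc of some radius $r'>0$. By uniqueness, $u$ commutes
with the Frobenius structures for the lift $(\phi,z^q)$. This identity
extends $u$ from radius $r'$ to radius $r'^{1/q}$. Any radius less than $1$
is reached in finitely many steps, so $u$ is an isomorphism on the dagger
space $X\times\bD$.

The norm of $(n+N)^{-1}$ grows at most polynomially as
$n\ra\pm\infty$. Hence $\partial$ is bijective on the sections of $zE$ over
$X\times\{|z|\leq\rho\}$. It is also bijective on the quotient of the
sections of $E$ over $|z|=\rho$ by those over $|z|\leq\rho$. By Cartan's
formula, $\partial$ is homotopic to zero on the two corresponding De Rham
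complexes, so both are acyclic. This gives (b), and (a) follows by taking
the derived inverse limit over $\rho$.

\section{The pro-algebraic fundamental group}

\begin{lem}\label{rank}
A morphism in $\cI(Y)$ has constant rank on each connected component of
$Y$, and its kernel and cokernel belong to $\cI(Y)$. In particular, it is
determined by its fibers at the closed points.
\end{lem}

{\em Proof.} We work in a toric frame. Let $\xi$ be a point of the tube,
with residue field $L$, lying in the open torus of $\cP_\tau$. A retraction
$\Lambda\ra\tau^{gp}$ identifies the completed local ring at $\xi$ with
$$\hat\cO=L[[P/\tau]][[z_1,\ldots,z_s]]/(Q^+).$$
Consider the commuting vector fields $z_i\partial_{z_i}$ and
$\theta\in\Hom(\Lambda/\tau^{gp},\Z)$. Each monomial of $\hat\cO$ is an
eigenvector for them. Only the monomial $1$ has all its eigenvalues zero,
because the surviving elements of $P/\tau$ inject into
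$\Lambda/\tau^{gp}$.

Let $M$ be the completion of an isocrystal at $\xi$. As the residues are
nilpotent, the joint generalized kernel of these vector fields on each
$M/\mathfrak m^nM$ maps isomorphically to the fiber. In the limit we get a
subspace $M_0$, functorial in $M$, with $M=\hat\cO\otimes_LM_0$. So a
morphism is given over $\hat\cO$ by a constant matrix. Its kernel and
cokernel are therefore locally free with nilpotent residues, and its rank
is locally constant on the tube.

The tube of a closed point is connected, since it is the product of a
polydisc and a union of toric cones with a common vertex. It remains to
compare different closed points. Let $C\ra Y$ be a map from a smooth
connected curve. Its generic point lands in the open torus of some
$\cP_\tau$. By log smoothness of $\cP_\tau$ over $W$, the map lifts locally
on $C$ to a smooth formal curve, whose generic fiber is connected. So the
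rank is constant along $C$. Any two closed points in a connected component
of $Y$ are joined by a chain of such curves.

\begin{lem}\label{frob}
The functor $F^*$ is an autoequivalence of $\cI(Y)$.
\end{lem}

{\em Proof.} The question is local. In a toric frame, $F^*$ is pull-back
along $\phi$ and along the $q$-th power map of $\hT$. The latter is a finite
\'etale surjection; let $\mu$ be its kernel. An element of a face $\tau$
whose class lies in $q\Lambda$ belongs to $q\tau$, because $\tau$ is
saturated and $\tau^{gp}$ is a summand of $\Lambda$. It follows that
$\phi:\tube{Y}\ra\tube{Y}$ is the quotient by $\mu$.

The stabilizer of a point acts on the fiber of an isocrystal by
$\exp(\sum N_i\log t_i)$, where the $N_i$ are the residues. Thus its
torsion elements act trivially. In characteristic zero, a bundle
equivariant under a finite group descends uniquely to the quotient when
all stabilizers act trivially on its fibers. So $E\mapsto(\phi_*E)^\mu$ is
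inverse to $F^*$.
\bigskip

Now let $Y$ be connected, with a section $y:S_0\ra Y$. Pull-back along $y$
is the functor $E\mapsto E_y$ to $K$-vector spaces. By Lemma \ref{rank} it
is exact and faithful, and $\cI(Y)$ is a neutral Tannakian category.

\begin{definition}
The pro-algebraic fundamental group $\Pi(Y,y)$ is the Tannaka group of
$\cI(Y)$ at the fiber functor $E\mapsto E_y$.
\end{definition}

We have $(F^*E)_y=E_y$, so $F^*$ induces an automorphism $\Phi$ of the Hopf
algebra $\cO(\Pi)$. It sends the matrix coefficient of $E$ attached to
$\lambda\otimes v\in E_y^\vee\otimes E_y$ to the matrix coefficient of
$F^*E$ attached to the same tensor. Consequently, for an $F$-isocrystal $E$
the matrix coefficient map
\begin{equation}\label{matrix}
E_y^\vee\otimes E_y\ra\cO(\Pi)
\end{equation}
commutes with Frobenius.

\section{Spectral projectors: proof of Theorem 2}

In this section $F$-isocrystals have coefficients in $\bK$. Call a log
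variety $Y$ {\em good} if every $F$-isocrystal $E$ on $Y$ has the following
two properties.

\medskip
(A) For each $c$ there is an endomorphism $e_c$ of the isocrystal $E$ whose
fiber at every closed point $x$ is $e_{c,x}$.

(B) If $E$ has type $c$, then so does each $H^i(Y,E)$.

\medskip
\noindent By Lemma \ref{rank}, the $e_c$ are unique. For the same reason
they are orthogonal idempotents that commute with Frobenius, almost all of
them vanish, and their sum is $1$. So Theorem 2 says that every log variety
is good.

\begin{lem}\label{local}
In the situation of Lemma \ref{descent}, if every $Y_m$ is good, then $Y$
is good.
\end{lem}

{\em Proof.} Property (B) follows from the spectral sequence. The two
pull-backs of $e_c$ from $Y_0$ to $Y_1$ have the same fibers, so they are
equal. By the spectral sequence for $E^\vee\otimes E$ in degree $0$, the
endomorphism $e_c$ descends to $Y$. It has the required fibers because
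$Y_0\ra Y$ is surjective.

\begin{lem}\label{nc}
Let $Q=0$, and let $Z$ be a smooth variety with the log structure of a
simple normal crossing divisor $D$. Then $Z$ is good.
\end{lem}

{\em Proof.} By Lemma \ref{local}, we may assume that $Z$ is affine and
\'etale over $\bA^r\times\Gm^s$, with $D$ given by $z_1\cdots z_r=0$. Lift
this map to an \'etale map from a smooth affine $W$-scheme $\cX$. Put
$U=Z-D$. We claim that
\begin{equation}\label{open}
H^i(Z,E)\simeq H^i(U,E).
\end{equation}
(For a proper pair, this comparison is due to Shiho \cite{Sh}.) By the
strong fibration theorem, the tube $|z_r|<1$ in $\cX$ is the product of
$\bD$ and the generic fiber of the divisor $z_r=0$. Lemma \ref{dwork}(b)
and the Mayer--Vietoris sequence show that restriction to $|z_r|\geq\rho$
does not change the cohomology. As $\rho\ra1$, the direct limit of the De
Rham complexes of these affinoids is the De Rham complex of $|z_r|=1$.
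This removes one component of $D$, and repeating the argument proves
(\ref{open}).

Proposition 1 now gives (B). Applying (\ref{open}) to $E^\vee\otimes E$ in
degree $0$, we see that the decomposition of $E|_U$ extends to $Z$. To
prove (A), it remains to show that if $E|_U$ has type $c$, then $E_x$ has
type $c$ for each closed point $x\in D$.

Pull back to the normalization of a curve through $x$ that is not contained
in $D$. After shrinking, we may assume that $Z$ is an affine curve and that
$D=\{x\}$ is defined by a coordinate. Let $N$ be the residue at $x$. Since
$Z$ is affine of dimension one, taking residues of $1$-forms gives a
surjection
$$H^1(Z,E)\ra E_x/NE_x,$$
which carries $\Phi$ to $q\Phi$. By (\ref{open}) and Proposition 1, the
quotient $E_x/NE_x$ has type $c$. The operator $N^j$ maps it onto
$N^jE_x/N^{j+1}E_x$, which has type $c$ by (\ref{res}). As $N$ is
nilpotent, $E_x$ has type $c$.
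\bigskip

Next suppose that $Y$ has a toric frame $\cP$, with $Q$ arbitrary. For a
face $\tau$, let $Y_\tau=Y\cap\cP_\tau$, with the log structure given by the
chart $\tau$. We regard it as a log variety over the {\em trivial} log
point, with toric frame $\cP_\tau$. The ideal of $\cP_\tau$ is stable under
$\hT$ and $\phi$. Hence the restriction $E_\tau$ of $E$ to
$\tube{Y}\cap\cP_\tau$ has a connection with values in
$\Lambda\otimes E_\tau$, and a Frobenius structure. Write $DR(E)_\tau$ for
the resulting quotient complex of $DR(E)$.

\begin{lem}\label{face}
Suppose that $Y_\tau$ is good. Then $E_\tau$ has a unique horizontal
endomorphism with fibers $e_{c,x}$ at the closed points $x\in Y_\tau$. If
$E$ has type $c$, so do the hypercohomology groups of $DR(E)_\tau$.
\end{lem}

{\em Proof.} Choose a splitting $\Lambda=\tau^{gp}\oplus\Lambda'$, and
split $\hT$ accordingly. The action of the first factor makes $E_\tau$ an
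$F$-isocrystal $G$ on $Y_\tau$, with the same fibers as $E$. The second
factor acts trivially on $\cP_\tau$. Its derivative is a family of commuting
endomorphisms $N_1,\ldots,N_m$ of $G$ that satisfy (\ref{res}).

Let $e_c$ be the projector of $G$. Since $q\in\cW$, the commutator
$[N_j,e_c]$ vanishes on every fiber, so it is zero. Thus $e_c$ is horizontal
for the whole connection, and it is unique by Lemma \ref{rank}. Finally,
$DR(E)_\tau$ is the Koszul complex of the $N_j$ acting on $DR(G)$. It has a
finite filtration whose graded pieces are sums of shifts of $DR(G)$, with
Frobenius multiplied by powers of $q$. This gives the last assertion.
\bigskip

Call a log variety over the trivial log point {\em monomial} if its
underlying scheme is smooth and its log structure has the following local
form. There is a chart $\N^n$ given by functions $x_1,\ldots,x_n$, and each
$x_j$ is either zero or a unit times a monomial in $z_1,\ldots,z_r$. Here
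$z_1,\ldots,z_r$ are part of a system of \'etale coordinates. Such a log
variety is usually not log smooth.

\begin{lem}\label{monomial}
Every monomial log variety $Y$ is good.
\end{lem}

{\em Proof.} We use induction on $\dim Y$. By Lemma \ref{local}, we may
assume that $Y$ is affine, has the form above, and has a toric frame
$\bA^n\times\Gm^N$. For fixed dimension we use induction on $n$.

Suppose that some $x_j$ vanishes on $Y$. Let $\tau$ be the face for which
$\cP_\tau$ is the divisor $x_j=0$. Then $Y_\tau$ has the same underlying
scheme as $Y$, and it is good by induction on $n$. Also
$\tube{Y}=\tube{Y_\tau}\times\bD$. Lemma \ref{dwork}(a), applied to $E$ and
to $E^\vee\otimes E$, and Lemma \ref{face} show that $Y$ is good.

We may therefore assume that $x_j=u_jz^{m_j}$ for all $j$, with $u_j$ a
unit. Put $f=z_1\cdots z_r$ and $D=\{f=0\}$. Let $Z$ be the underlying scheme
of $Y$ with the log structure of $D$. There is a morphism $Z\ra Y$ that is
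the identity on schemes. Let $D_Y$ and $D_Z$ denote $D$ with the log
structures induced from $Y$ and $Z$. We claim that the square
\begin{equation}\label{square}
\begin{array}{ccc}
R\Gamma(Y,E)&\ra&R\Gamma(Z,E)\\
\downarrow&&\downarrow\\
R\Gamma(D_Y,E)&\ra&R\Gamma(D_Z,E)
\end{array}
\end{equation}
is homotopy cartesian.

Choose a smooth affine lift $\cX$, together with lifts of the coordinates
$z_i$ and the units $u_j$. As a frame for $Y$ take $\cX\times\bA^n$, with log
structure on the second factor only, and embed $Y$ as the graph of $(x_j)$.
As a frame for $Z$ take $\cX\times\Gm^n$, with the log structure of $f=0$,
and embed $Z$ by setting the coordinates $v_j$ of $\Gm^n$ equal to $1$. The
tubes are
$$\tube{Y}=\{|x_j-u_jz^{m_j}|<1\ \mbox{for all }j\},\qquad
\tube{Z}=\{|v_j-1|<1\ \mbox{for all }j\}.$$
The formulas $x_j=u_jz^{m_j}v_j$ define a map of frames lifting $Z\ra Y$. It
identifies the open subset $f\neq0$ of $\tube{Z}$ with
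$$V=\{f\neq0,\ |x_j-u_jz^{m_j}|<|z^{m_j}|\ \mbox{for all }j\}\subset\tube{Y}.$$
Both log structures are trivial on $V$, and the two De Rham complexes agree
there.

In each of the two tubes, the tube of $D$ is $\{|f|<1\}$, and together with
$V$ it forms an admissible covering. This is clear for $\tube{Z}$. For
$\tube{Y}$, note that on the affinoid where all $|x_j-u_jz^{m_j}|\leq\eta<1$,
the set $V$ contains $\{|f|\geq\lambda\}$ for some $\lambda<1$. By
Mayer--Vietoris, the fibers of both vertical arrows in (\ref{square}) are
identified with the fiber of
$$R\Gamma(V,DR(E))\ra R\Gamma(V\cap\{|f|<1\},DR(E)).$$
This proves the claim.

Now $Z$ is good by Lemma \ref{nc}. The intersections of components of $D_Y$
and of $D_Z$ are monomial of smaller dimension. So $D_Y$ and $D_Z$ are good,
by induction and Lemma \ref{local}. The long exact sequence of
(\ref{square}) gives (B) for $Y$. The projectors $e_c$ on $Z$ and on $D_Y$
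agree on $D_Z$, since they have the same fibers. By (\ref{square}) for
$E^\vee\otimes E$, they come from an endomorphism on $Y$. This gives (A).
\bigskip

{\em Proof of Theorem 2.} We proceed in three steps.

First suppose that $Q=0$ and that $Y$ has a toric frame $\bA^n\times\Gm^N$,
with coordinates $x_j$ on $\bA^n$. By de Jong's theorem \cite{dJ}, there is
a proper hypercovering $Y_\bullet\ra Y$ by smooth varieties with the
following property. On each component of $Y_m$, those $x_j$ that are not
identically zero vanish only along a simple normal crossing divisor. With
the inverse image log structures the $Y_m$ are monomial. So $Y$ is good by
Lemmas \ref{monomial} and \ref{local}.

Next suppose that $Q=0$ and that $Y$ has an arbitrary toric frame $\cP$.
Choose a projective toric resolution $g:\cP'\ra\cP$ and put $Y'=g^{-1}(Y)$.
Then $Y'$ is good by the first step and Lemma \ref{local}. The map $g$ is log
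\'etale and $Rg_*\cO=\cO$ \cite{KKMS}. Since $\tube{Y'}=g^{-1}\tube{Y}$, the
projection formula gives $H^i(Y,E)=H^i(Y',g^*E)$ for all $E$. This proves
(B). It also proves (A), on taking $E^\vee\otimes E$ in degree $0$, because
$Y'\ra Y$ is surjective.

Finally let $Q$ and $Y$ be arbitrary. By Lemma \ref{local}, we may assume
that $Y$ has a toric frame. Every $Y_\tau$ is good by the second step. Let
$\tau_1,\ldots,\tau_l$ be the maximal faces. The sequence
$$0\ra W[P]/(Q^+)\ra\bigoplus_iW[\tau_i]\ra
\bigoplus_{i<j}W[\tau_i\cap\tau_j]\ra\cdots$$
is exact. Indeed, its part belonging to a monomial $m$ is the augmented
cochain complex of the nonempty simplex $\{i:m\in\tau_i\}$. We obtain a
resolution of $DR(E)$ by sums of complexes $DR(E)_\tau$, compatible with
Frobenius, and (B) follows from Lemma \ref{face}. The same lemma gives
horizontal projectors on the $E_{\tau_i}$. By uniqueness they agree on the
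$E_{\tau_i\cap\tau_j}$. The exact sequence, tensored with
$E^\vee\otimes E$, glues them to a horizontal endomorphism of $E$. This
proves (A) and the theorem.
\bigskip

{\em Proof of Corollary 1.} Each $E_c$ has constant rank. If one fiber of
$E$ is mixed, then $E_c=0$ for $c\neq1$, so $E$ has type $1$.

\section{The weight filtration: proof of Theorems 1 and 3}

We return to coefficients in $K$. The next lemma uses universal extensions
in the manner of D'Addezio and Esnault \cite{DE}.

\begin{lem}\label{ext}
An iterated extension of subquotients of $F$-isocrystals is a quotient of an
$F$-isocrystal.
\end{lem}

{\em Proof.} Let $E$ be such an object. We argue by induction on its length.
Choose a simple subobject $V\subset E$ and, by induction, a surjection
$G\ra E/V$ from an $F$-isocrystal. By Lemma \ref{frob}, the socle filtration
of an $F$-isocrystal is stable under Frobenius. Hence $V$ is a direct summand
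of an $F$-isocrystal $G'=V\oplus V'$. Then $E$ is a quotient of
$(E\times_{E/V}G)\oplus V'$, which is an extension of $G$ by $G'$.

The space $H=\Ext^1(G,G')$ embeds in $H^1(Y,G^\vee\otimes G')$, compatibly
with Frobenius. By Theorem 2 it is finite-dimensional, and Frobenius acts on
it bijectively. The identity element of
$H\otimes H^\vee=\Ext^1(G,G'\otimes H^\vee)$ is fixed by Frobenius. So the
corresponding extension has a Frobenius structure. Every nonsplit extension
of $G$ by $G'$ is a quotient of this one, and the split extension is itself
an $F$-isocrystal.
\bigskip

{\em Proof of Theorem 1.} By Lemma \ref{ext}, the ring $\cO(\Pi^F)$ is the
union of the images of the maps (\ref{matrix}), as $E$ runs over the
$F$-isocrystals. These images are finite-dimensional and stable under
$\Phi$.

Conversely, let $M\subset\cO(\Pi)$ be finite-dimensional and stable under
$\Phi$. The subrepresentation of the regular representation generated by $M$
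is again finite-dimensional and stable. It corresponds to an isocrystal $E$,
and $\Phi$ gives an isomorphism $F^*E\simeq E$. The elements of $M$ are
matrix coefficients of $E$, for the linear form given by evaluation at the
identity. Hence $M\subset\cO(\Pi^F)$. In particular every eigenvector of
$\Phi$ lies in $\cO(\Pi^F)\otimes\bK$.

It remains to find the eigenvalues on the image of (\ref{matrix}). Over
$\bK$, Theorem 2 gives a decomposition $E=\bigoplus E_c$ of representations
of $\Pi$. So (\ref{matrix}) vanishes on $E_{c,y}^\vee\otimes E_{c',y}$ for
$c\neq c'$, and its image is a quotient of
$$\bigoplus_cE_{c,y}^\vee\otimes E_{c,y}.$$
Each eigenvalue on this space is a ratio of two elements of one coset of
$\cW$, so it is a Weil number. Finally, $\cO(\Pi^E)$ is a $\Phi$-stable Hopf
subalgebra of $\cO(\Pi^F)$, and is therefore mixed. Its weight filtration
respects the Hopf structure because $\Phi$ does.
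\bigskip

We now construct the algebra of Theorem 3, following \cite{KH}, \cite{Ha}
and \cite{Ol}. Let $R$ be a quotient of $\Pi^F$ such that $\cO(R)$ is stable
under $\Phi$. As in the preceding proof, $\cO(R)$ is a union of
finite-dimensional $\Phi$-stable subrepresentations. So it is the fiber at
$y$ of a commutative algebra $\cO_R=\varinjlim E_\nu$ in the category of
ind-$F$-isocrystals.

Cover $Y$ by finitely many open sets with toric frames. The log tubes of
their intersections in the products of the frames form a simplicial dagger
space with a lift of Frobenius. Apply the Godement resolution and the
Thom--Whitney functor of \cite[Section 3]{KH} to the De Rham complexes of the
$E_\nu$, and take the direct limit. The result is a CDGA $A_{Y,R}$ with an
endomorphism $\Phi$, and
$$H^i(A_{Y,R})=\varinjlim H^i(Y,E_\nu).$$
Evaluation at the Teichm\"uller lift of $y$ in one of the frames, followed
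by the counit of $\cO(R)$, is an augmentation that commutes with $\Phi$.
\bigskip

{\em Proof of Theorem 3.} The fiber of $E_\nu$ at $y$ is mixed by Theorem 1.
By Corollary 1, the cohomology of $A_{Y,R}$ is mixed. Proposition 2 shows that
$H(B(A_{Y,R}))$ is mixed, and it provides a model $M$ graded by $\cW$, hence by
weight. Let $\mathrm{Fil}_mB(M)^n$ be the part of weight at most $m+n$. The
differential preserves the weight, so it lowers $m$ by exactly one.
Therefore $E_1^{-m,w}$ is the part of $B(M)^{w-m}$ of weight $w$, the
differential $d_1$ is that of $B(M)$, and $E_2=E_\infty$.
\bigskip

We end with two examples that show the limits of these statements.

Negative weights do occur. Let $Q=\N$, and let $Y$ be the product of $S_0$
and the affine line with a log pole at $0$. Let $y$ be a section through the
origin. Dwork's Bessel $F$-isocrystal \cite{Dw} is absolutely irreducible of
rank two. It has nilpotent residue at $0$, and its Frobenius eigenvalues
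there have ratio $q$. The map (\ref{matrix}) is injective in this case, so
$q^{-1}$ is an eigenvalue on $\cO(\Pi)$. In particular the reductive quotient
of $\Pi^F$ is not pure, and the eigenvalues need not be integral at $p$.

Some condition on the map $Y\ra S_0$ is necessary. Let $Q=\N^2$, and let $Y$
be the log point with monoid $\N$, mapped to $S_0$ by addition. Then $Y$ is a
point of a copy of $\Gm$ that is log \'etale over $S$. Its tube is an open
disc with no differentials, so $H^0(Y,\cO)$ is infinite-dimensional.

\end{document}
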